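\documentclass[12pt,sort&compress]{elsarticle}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,lmodern,a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\qi}{\mathbf{i}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\z}{\mathbf{z}}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}

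\begin{frontmatter}

\title{A Weierstrass Theorem\\ for Polynomial Pythagorean Normal Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Surfaces with Pythagorean normals (PN surfaces) have rational offsets, and the polynomial ones also have a polynomial area element. Their standard construction tends to produce singularities in the presence of parabolic points. We prove that the PN property nevertheless allows every shape to be approximated. Every regular surface patch can be approximated, together with any number of derivatives, by a single regular polynomial PN patch which matches these derivatives exactly at finitely many given points. Every closed orientable surface, of any genus, can be approximated by a $G^r$ spline of regular polynomial PN patches whose degree depends only on $r$. We also describe all polynomial surfaces with a prescribed non-degenerate normal field. Up to a space of finite dimension, they arise by applying two fixed differential operators to two arbitrary polynomials, and we determine exactly when the finite-dimensional part is absent.
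\end{abstract}

\begin{keyword}
Pythagorean normal surface, rational offset, parabolic point, Hermite interpolation, geometric continuity, Weyl algebra.
\end{keyword}

\end{frontmatter}

\section{Introduction}
\label{sec:introduction}

The offsets of a rational curve or surface are usually not rational. For curves, this defect is cured by Pythagorean hodograph (PH) curves \cite{farouki08}. Polynomial PH curves are obtained from a freely chosen preimage polynomial by one integration, and they satisfy a Weierstrass approximation theorem \cite{choimoon08}. Their counterpart among surfaces are the Pythagorean normal (PN) surfaces of Pottmann \cite{pottmann95}, see the survey \cite{krasauskas10}. Whether they can serve as a general tool for free-form modeling depends on a basic question: can every smooth shape be approximated by regular PN surfaces?

Most constructions of PN surfaces are dual. The surface is computed as the envelope of its tangent planes, and this requires division by the Jacobian of the Gauss map. The method gives rational approximations of surfaces without parabolic points \cite{sir08}. For data taken from a surface with parabolic curves it typically produces sharp edges \cite[Section~3]{lavicka16}. The restriction is serious, since every closed surface of positive genus has parabolic points. Surfaces with linear normals \cite{juettler00} and quadratic patches \cite{bastl08} provide $G^1$ schemes with rational offsets, but they become PN only after reparametrization and trimming. Less is known about \emph{polynomial} PN surfaces. A quaternion construction was given in \cite{kozak16}. In \cite{bizzarri17}, the interpolation of points and normals is reduced to a linear system whose solutions may have singular curves. Both \cite{lavicka16} and \cite{bizzarri17} point out that no description of the polynomial surfaces within the dual construction is known.

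For curves, Schröcker and Šír \cite{schroecker22} fixed the tangent field and determined the structure of the resulting vector space of rational curves. They later extended this to curves with rational arc length \cite{schroecker24}. At the end of \cite{schroecker22} they name PN surfaces as a further goal and note that the structure of this problem is harder to understand.

In this article we determine this structure for polynomial surfaces and answer the approximation question. Our central results are Theorem~\ref{th:patch}, on approximation and Hermite interpolation of an arbitrary regular patch by one regular polynomial PN patch, and Theorem~\ref{th:closed}, on polynomial PN splines of fixed degree and arbitrary smoothness and genus. They rest on an explicit formula for PN surfaces that involves no division (Theorem~\ref{th:formula}) and on a description of all polynomial surfaces with a given normal field (Theorem~\ref{th:structure}).

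Several ideas come from elsewhere. The principle that an underdetermined linear differential operator generically has a differential operator as a right inverse is due to Gromov \cite[Section~2.3.8]{gromov86}. Our operator is very special and we construct its inverse directly. Parametrizing solutions by syzygies over the Weyl algebra is a standard method of algebraic systems theory \cite{chyzak05}. The generic singularities of Gauss maps are known from \cite{bleecker78}. Polynomial $G^r$ surfaces of arbitrary topology without the PN property were constructed in \cite{hahn89,prautzsch97}, and we use an area preserving variant of such gluing constructions.

Section~\ref{sec:preliminaries} states the problem and fixes notation. Section~\ref{sec:main-results} contains the theorems and derives them from a series of lemmas, whose proofs are given in Section~\ref{sec:proofs}. Section~\ref{sec:conclusion} discusses limitations and open questions.

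\section{Preliminaries}
\label{sec:preliminaries}

A \emph{regular surface} is a $C^\infty$ immersion $\x\colon U \to \R^3$, where $U$ is an open subset of an oriented smooth surface $S$. Mostly, $S = \R^2$ with coordinates $u$, $v$. The \emph{Gauss map} is $\n = \x_u \times \x_v / \Vert \x_u \times \x_v \Vert$. A rational map $\X(u,v)$ is a \emph{PN surface} if $\Vert \X_u \times \X_v \Vert^2$ is the square of a rational function. Its unit normal and all its offsets are then rational in the same parameters.

A polynomial or rational vector field $\N$ is \emph{Pythagorean} if $\N \cdot \N = \sigma^2$ for a rational function $\sigma$. We identify $\R^3$ with the imaginary part of the quaternions $\H$. For every $\A \in \H[u,v]$, the field $\N = \A \qi \A^*$ is Pythagorean with $\sigma = \A\A^*$, cf.~\cite{dietz93}.

\begin{problem}
\label{pr1}
Given a polynomial vector field $\N(u,v)$, describe all polynomial maps $\X(u,v)$ satisfying
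\begin{equation}
\label{eq:main}
L\X \coloneqq \N \cdot d\X = (\N\cdot\X_u)\,du + (\N\cdot\X_v)\,dv = 0 .
\end{equation}
Letting $\N$ vary among Pythagorean fields, decide which regular surfaces can be approximated by regular solutions, or by smooth splines composed of them.
\end{problem}

The relation of \eqref{eq:main} to PN surfaces is well known, see for example \cite{bizzarri17}.

\begin{lemma}
\label{lem:PN}
If $\N \neq 0$ is Pythagorean, every rational solution of \eqref{eq:main} is a PN surface. For polynomial solutions, $\Vert \X_u \times \X_v \Vert^2$ is the square of a polynomial.
\end{lemma}

\begin{proof}
We have $\X_u \times \X_v = \lambda \N$ with rational $\lambda$, whence $\Vert \X_u \times \X_v \Vert^2 = (\lambda\sigma)^2$. A rational function with polynomial square is a polynomial.
\end{proof}

The dual approach expresses a solution by its support function $h = \N \cdot \X$ as
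\begin{equation}
\label{eq:envelope}
\X = \frac{h\, \N_u \times \N_v + h_u\, \N_v \times \N + h_v\, \N \times \N_u}{J},
\qquad J \coloneqq \det[\N, \N_u, \N_v].
\end{equation}
The denominator vanishes at parabolic points. If $\N$ and $h$ are approximated independently, the numerator will in general no longer vanish there. The choice $h = J^2 f$ does give polynomial surfaces, but all their tangent planes at parabolic points pass through the origin. Thus neither procedure can approximate a general surface.

We measure the singularities of the Gauss map as follows.

\begin{definition}
\label{def:generic}
A point $p$ is a \emph{flat point} of $\x$ if $d\n_p = 0$. The \emph{multiplicity} $\mu(p) \in \mathbb{N} \cup \{\infty\}$ is the codimension of the ideal $I_p \subset \R[[u,v]]$ generated by the Taylor series of the components of $\n - \n(p)$, in coordinates centered at $p$. We call $\x$ \emph{$m$-generic} on a set if this set contains no flat point and $\mu \le m$ on it.
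\end{definition}

Non-parabolic points have $\mu = 1$. Folds and cusps of the Gauss map have $\mu = 2$ and $\mu = 3$, respectively.

\begin{definition}
\label{def:contracted}
A polynomial field $\N$ is \emph{non-degenerate} if its components are coprime and $J \not\equiv 0$. It \emph{contracts} an irreducible algebraic curve $\Gamma \subset \C^2$ if the ratio $(N_1:N_2:N_3)$ is constant on $\Gamma$ wherever it is defined.
\end{definition}

The derivative of $\N$ along a contracted curve is parallel to $\N$. Hence the curve is a component of $J = 0$, and a non-degenerate field contracts only finitely many curves.

\begin{definition}
\label{def:approx}
Let $K \subset U$ be compact and non-empty, $E \subset K$ finite and $r \ge 1$. We say that $\x$ can be \emph{$(r,E)$-approximated on $K$} by maps of a certain class if for every $\varepsilon > 0$ there is a map $\X$ in this class whose derivatives of order $0,\ldots,r$ differ from those of $\x$ by less than $\varepsilon$ on $K$ and agree with them on $E$.
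\end{definition}

On a general surface $S$, derivatives are taken in finitely many fixed charts. For small $\varepsilon$, the map $\X$ is automatically regular on $K$. We will often use that a vector space of functions which is dense in $C^r$ also provides $(r,E)$-approximations. Indeed, it maps onto the finite-dimensional space of $r$-jets at $E$, so a small error in these jets can be removed by a small correction.

\section{Main Results}
\label{sec:main-results}

We first construct a formula for solutions of \eqref{eq:main} that depends polynomially on $\N$. We then fix $\N$ and describe all solutions. The two results are combined for single patches, and finally we turn to closed surfaces. All lemmas of this section are proved in Section~\ref{sec:proofs}.

\subsection{A Formula without Division}
\label{sec:formula}

Fix an area form $\Omega$ on $S$, with $\Omega = du \wedge dv$ in the plane. For one-forms $\alpha$, $\beta$ define the function $[\alpha,\beta]$ by $\alpha \wedge \beta = [\alpha,\beta]\,\Omega$. Let $\N\colon U \to \R^3$ be any vector field. In this subsection, $\Omega$ and $\N$ need only as many continuous derivatives as the formulas use. With the standard basis $\e_1$, $\e_2$, $\e_3$ put
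\begin{equation*}
\T_i \coloneqq \N \times \e_i, \qquad \theta_i \coloneqq (\N \times d\N)\cdot \e_i .
\end{equation*}
We recursively define pairs $(g,M)$, consisting of a function $g$ and a linear differential operator $M$ which maps one-forms to $\R^3$-valued functions. The pairs of \emph{level} $0$ are
\begin{equation}
\label{eq:level0}
g = [\theta_i,\theta_j], \qquad M\omega = [\omega,\theta_j]\,\T_i + [\theta_i,\omega]\,\T_j, \qquad 1 \le i < j \le 3.
\end{equation}
Each pair $(g,M)$ of level $\ell$ and each choice of $i,j \in \{1,2,3\}$ give a pair $(g',M')$ of level $\ell+1$:
\begin{equation}
\label{eq:step}
\begin{aligned}
g' &= N_j\,[\theta_i,dg],\\
M'\omega &= N_j\,[\omega,dg]\,\T_i + g\,[\theta_i,\omega]\,\e_j - M\bigl(N_j\, d[\theta_i,\omega]\bigr).
\end{aligned}
\end{equation}
We call the functions $g$ \emph{multipliers}, because of the following lemma.

\begin{lemma}
\label{lem:multiplier}
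Every pair $(g,M)$ satisfies $LM\omega = g\,\omega$ for all one-forms $\omega$.
\end{lemma}

In the plane, the multipliers of level $0$ are $\pm JN_1$, $\pm JN_2$, $\pm JN_3$, since $(\N\times\N_u)\times(\N\times\N_v) = J\N$. They vanish at all parabolic points. The higher levels have far fewer common zeros.

\begin{lemma}
\label{lem:zeros}
\leavevmode
\begin{enumerate}
\item Let $\N$ be a nowhere vanishing normal field of a regular surface and let $p$ be a non-flat point with $\mu(p) < \infty$. Then some multiplier of level $\mu(p) - 1$ is non-zero at $p$.
\item Let $\N$ be a non-degenerate polynomial field. If all multipliers vanish on an irreducible curve $\Gamma \subset \C^2$, then $\N$ contracts $\Gamma$.
\end{enumerate}
\end{lemma}

Let $(g_\nu,M_\nu)$ run through the finitely many pairs of level less than $m$. For an arbitrary map $\Y\colon U \to \R^3$ and arbitrary functions $c = (c_\nu)$ we set
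\begin{equation}
\label{eq:Phi}
\begin{gathered}
q \coloneqq \sum_\nu c_\nu g_\nu, \qquad \omega \coloneqq q\,\N\cdot d\Y + 2(\N\cdot\Y)\,dq,\\
\Phi_m(\N,\Y,c) \coloneqq q^2\,\Y - \sum_\nu M_\nu(c_\nu\,\omega).
\end{gathered}
\end{equation}

\begin{theorem}
\label{th:formula}
The operator $\Phi_m$ has the following properties.
\begin{enumerate}
\item It is built from the components of $\N$, $\Y$, $c$ by sums, differences, products and the operation $(f_1,f_2) \mapsto [df_1,df_2]$. In coordinates with $\Omega = du\wedge dv$, it is a fixed polynomial in these components and their derivatives of order at most $2m$.
\item For all $\N$, $\Y$, $c$, the map $\X = \Phi_m(\N,\Y,c)$ satisfies $\N \cdot d\X = 0$.
\item If $\x$ is $m$-generic on $U$ and $\N$ is a nowhere vanishing normal field of $\x$, then
\begin{equation}
\label{eq:c}
\x = \Phi_m(\N,\x,c) \quad\text{for}\quad c_\nu = \frac{g_\nu}{\sum_{\nu'} g_{\nu'}^2}.
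\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
Every one-form in the construction is a finite sum of terms $f_1\,df_2$ with previously constructed functions $f_1$, $f_2$. By induction, a pair of level $\ell$ involves derivatives of $\N$ up to order $\ell+1$, and its operator has order at most $\ell$. The form $\omega$ in \eqref{eq:Phi} thus involves at most $m+1$ derivatives, and $M_\nu$ adds at most $m-1$. This proves Item~1.

We have $L(q^2\Y) = q\omega$. By Lemma~\ref{lem:multiplier}, also $\sum_\nu LM_\nu(c_\nu\omega) = q\omega$, and Item~2 follows. In Item~3, the denominator in \eqref{eq:c} is positive by Lemma~\ref{lem:zeros}. We get $q = 1$ and $\omega = \N\cdot d\x = 0$, whence $\Phi_m(\N,\x,c) = \x$.
\end{proof}

In particular, $\Phi_m(\A\qi\A^*,\Y,c)$ is a polynomial PN surface for \emph{arbitrary} polynomials $\A$, $\Y$, $c$. This formula will play the role that $\int \A\qi\A^*\,dt$ plays for PH curves.

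\subsection{Surfaces with a Prescribed Normal Field}
\label{sec:prescribed}

Throughout this subsection, $\N$ is a non-degenerate polynomial field, not necessarily Pythagorean. Let $R = \R[u,v]$ and let $D$ be the Weyl algebra, that is, the ring of linear differential operators in $u$, $v$ with coefficients in $R$. We identify one-forms with columns of two functions. Then $L$ is a $2\times 3$ matrix over $D$ and defines a homomorphism $D^3 \to D^2$ of right $D$-modules. Denote its cokernel by $Q$.

\begin{lemma}
\label{lem:tor}
The vector space $\Tor_1^D(Q,R)$ has finite dimension, and it is zero if $\N$ contracts no curve. If an open set $U \subset \R^2$ meets no contracted curve, then $\Tor_1^D(Q,C^\infty(U)) = 0$.
\end{lemma}

\begin{theorem}
\label{th:structure}
There exist differential operators $P_1, P_2 \in D^3$ with $LP_1 = LP_2 = 0$ and the following properties.
\begin{enumerate}
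\item There are finitely many polynomial maps $\X_1,\ldots,\X_s$ such that the polynomial solutions of \eqref{eq:main} are precisely
\begin{equation*}
P_1f_1 + P_2f_2 + \lambda_1\X_1 + \cdots + \lambda_s\X_s, \qquad f_1,f_2 \in \R[u,v],\quad \lambda_i \in \R.
\end{equation*}
\item One can take $s = 0$ if and only if $\N$ contracts no curve.
\item If an open set $U \subset \R^2$ meets no contracted curve, every smooth solution on $U$ has the form $P_1f_1 + P_2f_2$ with $f_1,f_2 \in C^\infty(U)$. It can be $(r,E)$-approximated by polynomial solutions, for all $r$, all compact $K \subset U$ and all finite $E \subset K$.
\end{enumerate}
\end{theorem}

\begin{proof}
The map $P \mapsto \N\cdot P$ embeds the kernel of $L\colon D^3 \to D^2$ into $D$ as a right ideal. Indeed, if $LP = 0$ and $\N\cdot P = 0$, then differentiation gives $\N_u\cdot P = \N_v\cdot P = 0$, so that $JP = 0$ and $P = 0$. By Stafford's theorem \cite{stafford78}, every right ideal of a Weyl algebra in characteristic zero is generated by two elements. Let $P_1$, $P_2$ generate the kernel. Then
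\begin{equation*}
D^2 \xrightarrow{(P_1,P_2)} D^3 \xrightarrow{\;L\;} D^2 \longrightarrow Q \longrightarrow 0
\end{equation*}
is exact. Tensoring with a left $D$-module $F$, we find
\begin{equation*}
\{\X \in F^3 \mid L\X = 0\} \big/ (P_1F + P_2F) \cong \Tor_1^D(Q,F).
\end{equation*}
Lemma~\ref{lem:tor} now gives Item~1, the sufficiency in Item~2, and the representation in Item~3. For the approximation, we replace $f_1$, $f_2$ by polynomial $(r',E)$-approximations, where $r' - r$ bounds the orders of $P_1$ and $P_2$.

It remains to consider a contracted curve $\Gamma$, on which $\N$ is parallel to a fixed vector $\N_* \in \C^3\setminus\{0\}$. For every complex polynomial solution $\X$, Equation~\eqref{eq:main} shows that $\N_*\cdot\X$ is constant on $\Gamma$. For $\X = P_1f_1 + P_2f_2$ this constant is zero. To see this, pick distinct points $p,p' \in \Gamma$ and replace $f_1$, $f_2$ by complex polynomials which agree with them to high order at $p$ and vanish to high order at $p'$. The new solution has the value $\X(p)$ at $p$ and the value $0$ at $p'$. Consequently, a real constant solution $\X$ with $\N_*\cdot\X \neq 0$ is not of the form $P_1f_1 + P_2f_2$.
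\end{proof}

\begin{example}
\label{ex:fold}
The mechanism is easily seen for $\N = (u,v^2,1)$. Here \eqref{eq:envelope} reads
\begin{equation*}
\X = \Bigl(h_u,\ \frac{h_v}{2v},\ h - uh_u - \frac{v}{2}h_v\Bigr).
\end{equation*}
The substitution $h = vf_v - f$ gives $h_v = vf_{vv}$ and cancels the denominator. Since it multiplies $u^iv^j$ by $j-1$, it produces every polynomial solution.

A Pythagorean field with the same kind of fold is $\N = (2u,\,2v^2,\,u^2+v^4-1)$. It has $\sigma = 1+u^2+v^4$ and $J = -8v\sigma$, and it contracts no curve. One of its solutions is the quintic
\begin{equation*}
\X = \bigl(3u - u^3 - 6uv^3 + uv^4,\ \ 15v + 3u^2v - 2u^2v^2 - 3v^5,\ \ 3u^2 + 10v^3\bigr).
\end{equation*}
We have $\X_u\times\X_v = \lambda\N$ with $\lambda = -3(15 + 3u^2 - 4u^2v - 30v^3 + 5v^4)$. This PN surface is regular for $v \le 3/4$, and its Gaussian curvature $-8v/(\lambda\sigma^3)$ changes sign along $v = 0$.
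\end{example}

\subsection{Single Patches}
\label{sec:patches}

We need two facts of a standard nature. Both hold on any oriented surface $S$.

\begin{lemma}
\label{lem:generic}
Let $\x$ be a regular surface defined near the compact set $K$, and let $E \subset K$ be finite.
\begin{enumerate}
\item The inequality $\mu(p) \le m$ is an open condition on the $(m+1)$-jet of $\x$ at $p$.
\item For $r \ge 2$, the surface $\x$ can be $(r,E)$-approximated on $K$ by regular surfaces that are $3$-generic on $K\setminus E$ and satisfy $\mu \le r^2$ on $E$.
\end{enumerate}
\end{lemma}

\begin{lemma}
\label{lem:lift}
Let $\n,\n_0\colon U \to S^2$ be homotopic maps of class $C^k$, $k \le \infty$. Then there is a $C^k$ map $\A\colon U \to \H\setminus\{0\}$ with $\A\n_0\A^* = \Vert\A\Vert^2\,\n$. If $\n$ and $\n_0$ are analytic near a compact rectangle in $U \subset \R^2$, there is an analytic such map near this rectangle.
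\end{lemma}

\begin{theorem}[Weierstrass Theorem for PN Surfaces]
\label{th:patch}
Let $\x$ be a regular surface defined near a compact set $K \subset \R^2$, let $E \subset K$ be finite and let $r \ge 1$. Then $\x$ can be $(r,E)$-approximated on $K$ by polynomial PN surfaces that are regular on $K$.
\end{theorem}

\begin{proof}
We may assume $r \ge 2$ and set $m = r^2$. By Lemma~\ref{lem:generic}, we may also assume that $\mu \le m$ on $K$ and that all flat points in $K$ belong to $E$. This reduction preserves the $2$-jets at $E$, so it creates no new flat points in $E$.

\emph{Case 1: $E$ contains no flat point.} Then $\x$ is $m$-generic on an open neighborhood $U$ of $K$. An open subset of the plane has the homotopy type of a graph, so $\n$ is homotopic to the constant $\qi$. Lemma~\ref{lem:lift} and Theorem~\ref{th:formula} provide smooth $\A$ and $c$ with
\begin{equation}
\label{eq:representation}
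\x = \Phi_m(\A\qi\A^*,\x,c).
\end{equation}
By the classical Weierstrass theorem, the triple $(\A,\x,c)$ can be $(r+2m,E)$-approximated on $K$ by polynomial triples $(\tilde\A,\tilde\Y,\tilde c)$. The maps
\begin{equation*}
\X = \Phi_m(\tilde\A\qi\tilde\A^*,\tilde\Y,\tilde c)
\end{equation*}
are polynomial and $(r,E)$-approximate $\x$, by Item~1 of Theorem~\ref{th:formula}. They are PN surfaces by Item~2 and Lemma~\ref{lem:PN}. Note that the normal field $\tilde\A\qi\tilde\A^*$ has no zeros on $K$ when the approximation is close.

\emph{Case 2: $E$ is arbitrary.} We use the known invariance of the PN property under inversions. At each point of $E$, at most one sphere or plane has second order contact with $\x$. Choose $\z \in \R^3$ outside these spheres and planes and outside $\x(K)$, and let $\iota$ be the inversion in the unit sphere with center $\z$. It maps planes to spheres or planes through $\z$. Hence $\iota\circ\x$ has no flat point in $E$.

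By Case~1, applied with $m+1$ in place of $r$, the surface $\iota\circ\x$ can be $(m+1,E)$-approximated by polynomial surfaces $\Y$ with a polynomial Pythagorean normal field $\N'$ that has no zeros on $K$. The rational surfaces $\hat\x = \iota\circ\Y$ then $(m+1,E)$-approximate $\x$. The differential of $\iota$ is a scaled reflection, so $\hat\x$ has the polynomial normal field
\begin{equation*}
\Vert\Y-\z\Vert^2\,\N' - 2\bigl((\Y-\z)\cdot\N'\bigr)(\Y-\z)
\end{equation*}
of norm $\Vert\Y-\z\Vert^2\,\Vert\N'\Vert$. Dividing by the greatest common divisor of its components, we obtain a Pythagorean field $\N$ with coprime components and without zeros on $K$.

By Item~1 of Lemma~\ref{lem:generic}, a sufficiently close $\hat\x$ still satisfies $\mu \le m$ on $K$. Every $p \in K$ is therefore an isolated point of its fiber under the complex rational map $(N_1:N_2:N_3)$. It follows that $J \not\equiv 0$ and that no contracted curve meets $K$. The finitely many contracted curves then miss a neighborhood of $K$. By Item~3 of Theorem~\ref{th:structure}, $\hat\x$ can be $(r,E)$-approximated by polynomial solutions of \eqref{eq:main}, and these are PN surfaces.
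\end{proof}

Since unit normals converge together with $r-1$ derivatives, the exact rational offsets of the PN surfaces converge to the offsets of $\x$. The theorem also shows that Hermite problems can be solved without singularities.

\begin{corollary}
\label{cor:hermite}
At finitely many points of $[0,1]^2$ prescribe pairwise distinct positions in $\R^3$, linearly independent first derivatives, and arbitrary further derivatives up to order $r$. These data are interpolated by a polynomial PN surface which is regular and injective on $[0,1]^2$.
\end{corollary}

\begin{proof}
Regard the square as a subset of $\R^2\times\{0\} \subset \R^3$. The data extend to finitely many germs of orientation preserving diffeomorphisms of $\R^3$. By the isotopy theorem for disks \cite[Chapter~8]{hirsch76}, these germs are induced by one global diffeomorphism. Apply Theorem~\ref{th:patch} to its restriction to $\R^2$, and recall that embeddings of the square form a $C^1$-open set.
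\end{proof}

The next statement shows that the usual rates of convergence remain available. By Lemma~\ref{lem:generic}, its hypothesis holds with $m = 3$ for an open and dense set of regular surfaces.

\begin{corollary}
\label{cor:rates}
Let $\x$ be $m$-generic on $K = [0,1]^2$ and let $r \ge 1$.
\begin{enumerate}
\item For every $j \ge 1$ there are $C^r$ tensor product splines on the uniform grids of width $\delta \to 0$ which consist of polynomial PN patches and approximate $\x$ in $C^r$ with error $O(\delta^j)$. Their degree depends only on $m$, $r$ and $j$.
\item If $\x$ is analytic, there are $\kappa < 1$ and polynomial PN surfaces of degree at most $d \to \infty$ which approximate $\x$ in $C^r$ with error $O(\kappa^d)$.
\end{enumerate}
\end{corollary}

\begin{proof}
The right-hand side of \eqref{eq:representation} is a fixed polynomial in $\A$, $\x$, $c$ and their derivatives. It is thus Lipschitz continuous from bounded subsets of $C^{r+2m}$ to $C^r$, and it raises degrees by at most a constant factor. Tensor product splines of bidegree $r+2m+j$ with simple knots approximate the three inputs in $C^{r+2m}$ with error $O(\delta^j)$. In the analytic case, the inputs are analytic by Lemma~\ref{lem:lift} and \eqref{eq:c}. Their Chebyshev expansions then converge geometrically in $C^{r+2m}$.
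\end{proof}

\subsection{Closed Surfaces}
\label{sec:closed}

Now let $S$ be closed, connected and oriented. Two new difficulties arise. The operator $\Phi_m$ is polynomial only in area preserving coordinates, and the Gauss map need not be homotopic to a constant. The following lemma deals with both.

\begin{lemma}
\label{lem:splines}
For every $k \ge 1$ there is a number $d_0$, independent of $S$, with the following property. The surface $S$ has a triangulation whose closed faces carry regular $C^k$ parametrizations over a planar triangle, and an area form $\Omega$ of class $C^k$ which equals $du\wedge dv$ in these parameters. Call a $C^k$ function on $S$ a \emph{spline} if, in the parameters of each face, it is piecewise polynomial on some subdivision into finitely many triangles. Then:
\begin{enumerate}
\item The splines of degree at most $d_0$ form a dense subspace of $C^k(S)$.
\item Every continuous map $S \to S^2$ is homotopic to a map $\N_0/\sigma_0$, where $\sigma_0 = \Vert\N_0\Vert > 0$ and the components of $\N_0$ are splines of degree at most $d_0$.
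\end{enumerate}
The function $\sigma_0$ in Item~2 is a spline as well.
\end{lemma}

\begin{theorem}[PN Splines of Arbitrary Genus]
\label{th:closed}
For every $r \ge 1$ there is a number $d(r)$ with the following property. Let $\x\colon S \to \R^3$ be a regular closed oriented surface of any genus, and let $E \subset S$ be a finite set of non-flat points. Then $\x$ can be $(r,E)$-approximated on $S$ by $C^r$ immersions which consist of finitely many regular triangular polynomial PN patches of degree at most $d(r)$.
\end{theorem}

In other words, the patches join with geometric continuity $G^r$. If $\x$ is embedded, so are its close approximations. No assumption is made on $\x$ outside $E$. Positions and normals can also be interpolated at flat points, since an arbitrarily small change of the second derivatives makes these points non-flat.

\begin{proof}
Assume $r \ge 2$ and set $m = r^2$, $k = r+3m$. By Lemma~\ref{lem:generic}, we may assume that $\x$ is $m$-generic on $S$. Take $\Omega$ and $\N_0$ from Lemma~\ref{lem:splines}, with $\N_0/\sigma_0$ homotopic to $\n$. Lemma~\ref{lem:lift} gives $\A$ of class $C^k$ such that $\A\N_0\A^*$ is a nowhere vanishing normal field of $\x$. By Theorem~\ref{th:formula},
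\begin{equation*}
\x = \Phi_m(\A\N_0\A^*,\x,c),
\end{equation*}
where $c$ is of class $C^{k-m} = C^{r+2m}$.

We $(r+2m,E)$-approximate $(\A,\x,c)$ by splines $(\tilde\A,\tilde\Y,\tilde c)$ of degree at most $d_0$ and set
\begin{equation*}
\X = \Phi_m(\tilde\A\N_0\tilde\A^*,\tilde\Y,\tilde c).
\end{equation*}
As $\Phi_m$ is defined without reference to coordinates, these are $C^r$ maps on all of $S$, and they $(r,E)$-approximate $\x$. Choose a common refinement of the subdivisions of all splines involved. On each of its triangles we evaluate $\Phi_m$ in the parameters of the face, where $\Omega = du\wedge dv$. There, $\X$ is a polynomial whose degree is bounded in terms of $m$ and $d_0$, hence in terms of $r$. It is PN because its normal field $\tilde\A\N_0\tilde\A^*$ has the polynomial norm $\Vert\tilde\A\Vert^2\sigma_0$. It is regular when $\X$ is close to $\x$.
\end{proof}

For genus zero and one, a single rational parametrization suffices.

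\begin{theorem}
\label{th:sphere-torus}
Let $S$ be the sphere $S^2 \subset \R^3$ or the torus $S^1\times S^1 \subset \R^4$, and let $\x$, $E$, $r$ be as in Theorem~\ref{th:closed}. Then $\x$ can be $(r,E)$-approximated by immersions of $S$ which are polynomial in the ambient coordinates and are rational PN surfaces in stereographic coordinates.
\end{theorem}

\begin{proof}
The restrictions of polynomials to $S$ are dense in every $C^j(S)$. For the standard area form they are closed under the operation $[df_1,df_2]$. On the sphere, its value at $p$ is $\det[p,\nabla f_1,\nabla f_2]$. On the torus, it is the Jacobian with respect to the two angles.

By the Gauss--Bonnet theorem, $\n$ has degree one on the sphere and degree zero on the torus. By Hopf's degree theorem, it is homotopic to $\N_0(p) = p$ or to $\N_0 = \qi$, respectively. Now repeat the previous proof with restrictions of polynomials in place of splines.
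\end{proof}

The restriction on the genus is natural. By a theorem of Comessatti \cite{comessatti14}, no other closed orientable surface is the real locus of a non-singular projective surface that is rational over $\R$.

\section{Proofs of Lemmas}
\label{sec:proofs}

We begin with the multipliers. The only tool is Cramer's rule for three one-forms on a surface,
\begin{equation}
\label{eq:cramer}
[\alpha,\beta]\,\omega = [\omega,\beta]\,\alpha + [\alpha,\omega]\,\beta .
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:multiplier}]
Since $\N\cdot\T_i = 0$, every function $f$ satisfies
\begin{equation*}
L(f\T_i) = f\,\N\cdot(d\N\times\e_i) = f\theta_i, \qquad L(f\e_j) = N_j\,df .
\end{equation*}
For level $0$, the claim is thus \eqref{eq:cramer} with $\alpha = \theta_i$ and $\beta = \theta_j$. Assume it for $(g,M)$ and write $f = [\theta_i,\omega]$. Then \eqref{eq:step} and \eqref{eq:cramer} give
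\begin{align*}
LM'\omega &= N_j[\omega,dg]\,\theta_i + N_j\,d(gf) - gN_j\,df\\
&= N_j\bigl([\omega,dg]\,\theta_i + [\theta_i,\omega]\,dg\bigr) = N_j[\theta_i,dg]\,\omega = g'\omega. \qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:zeros}]
1. After a cyclic permutation of indices we have $N_3(p) \neq 0$. The smooth functions $a = N_1/N_3$ and $b = N_2/N_3$ express $\n$ in local coordinates on the sphere, and
\begin{equation*}
\theta_1 = -N_3^2\,db, \qquad \theta_2 = N_3^2\,da .
\end{equation*}
As $p$ is not flat, one of $da$, $db$ is non-zero at $p$. The two cases are symmetric, so let it be $da$, and choose local coordinates $(a,t)$. The ideal $I_p$ is generated by $a - a(p)$ and $b - b(p)$. Hence, along the line $a = a(p)$, the function $b - b(p)$ vanishes at $p$ to order exactly $\mu(p)$.

For every function $g$ we have $[da,dg] = [da,dt]\,g_t$ with $[da,dt] \neq 0$. The multiplier $[\theta_1,\theta_2] = N_3^4[da,dt]\,b_t$ therefore has order $\mu(p) - 1$ along the line. The recursion \eqref{eq:step} with $i = 2$, $j = 3$ replaces $g$ by $N_3^3[da,dt]\,g_t$, which lowers a positive order by exactly one. After $\mu(p) - 1$ steps we reach a multiplier that does not vanish at $p$.

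2. Let $\gamma \in \C[u,v]$ be an irreducible equation of $\Gamma$. Since $J \not\equiv 0$, not all multipliers are zero. Among the non-zero ones choose $g = \gamma^n g_1$ with $\gamma \nmid g_1$ and $n \ge 1$ minimal. By coprimality, there is $j$ with $\gamma \nmid N_j$. For each $i$, the multiplier
\begin{equation*}
N_j[\theta_i,dg] = n\gamma^{n-1}N_j\,g_1[\theta_i,d\gamma] + \gamma^nN_j[\theta_i,dg_1]
\end{equation*}
is divisible by $\gamma^n$, so $\gamma$ divides $[\theta_i,d\gamma]$. This means that $\N\times d\N$ vanishes on all tangent vectors at smooth points of $\Gamma$. Thus $(N_1:N_2:N_3)$ is locally constant on the complement of a finite subset of $\Gamma$, and this complement is connected.
\end{proof}

For the next proof we recall some facts from \cite[Chapter~1]{bjork79}. The ring $D$ is Noetherian and free as an $R$-module. A finitely generated $D$-module whose characteristic variety has dimension at most two is called \emph{holonomic}. By Bernstein's finiteness theorem, the Koszul complex of $\partial_u$, $\partial_v$ on a holonomic module $H$ has finite-dimensional homology. As $R = D/(D\partial_u + D\partial_v)$, this says that $\Tor_i^D(H,R)$ has finite dimension for every holonomic right module $H$.

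\begin{proof}[Proof of Lemma~\ref{lem:tor}]
Let $\mathfrak a \subset R$ be the non-zero ideal generated by all multipliers. Each operator $M$ is a $3\times 2$ matrix over $D$, and $LM$ is $g$ times the identity matrix. Hence $\mathfrak a$ annihilates the two standard generators of $Q$. The Leibniz rule gives $P\,\mathfrak a^{n+1} \subset \mathfrak a D$ for $P \in D$ of order $n$. Every element of $Q$ is therefore annihilated by a power of $\mathfrak a$.

Every non-zero $R$-module contains an element whose annihilator is a prime ideal. We apply this to $Q$, then to the quotient of $Q$ by the $D$-submodule generated by this element, and so on. Since $Q$ is Noetherian, we obtain a finite filtration of $Q$ in which each factor $H$ is a non-zero quotient of $D/\mathfrak pD$ for a prime ideal $\mathfrak p \supset \mathfrak a$. Either $\mathfrak p$ is maximal, or $\mathfrak p = (\gamma)$ with $\gamma$ irreducible over $\R$. In the second case, all complex components of $\gamma = 0$ are contracted, by Lemma~\ref{lem:zeros}.

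By the long exact sequence for $\Tor$, it suffices to prove the claims for each factor $H$ in place of $Q$. As $D$ is free over $R$, every left $D$-module $F$ satisfies
\begin{equation}
\label{eq:change}
\Tor_1^D(D/\mathfrak pD,F) \cong \Tor_1^R(R/\mathfrak p,F).
\end{equation}
If $\mathfrak p$ is maximal, then $D/\mathfrak pD$ is simple and thus equal to $H$. Indeed, for a real point $(u_0,v_0)$ it is the space $\R[\partial_u,\partial_v]$, on which $u-u_0$ and $v-v_0$ act by differentiation. For a pair of conjugate points, its complexification is the sum of two non-isomorphic simple modules of this kind, which are interchanged by conjugation.

\emph{The case $F = R$.} If $H = D/\mathfrak pD$, then $\Tor_1^D(H,R) = 0$ by \eqref{eq:change}. This covers all factors if there is no contracted curve. Otherwise, $H$ may also be a proper quotient of $D/\gamma D$. For the filtration by order, the graded module of $D/\gamma D$ is the three-dimensional integral domain $\R[u,v,\xi,\eta]/(\gamma)$. The graded module of $H$ is a proper quotient of it and has dimension at most two. So $H$ is holonomic and $\Tor_1^D(H,R)$ has finite dimension.

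\emph{The case $F = C^\infty(U)$.} Suppose first that $\mathfrak p$ has no zero in $U$. The sum of the squares of its generators is then a polynomial $\rho \in \mathfrak p$ without zeros in $U$, and $F$ is a module over the flat extension $D[\rho^{-1}]$ of $D$. Every element of $H$ is annihilated by a power of $\rho$, so $H\otimes_D D[\rho^{-1}] = 0$. This implies $\Tor_1^D(H,F) = 0$.

If $\mathfrak p$ has a zero $(u_0,v_0) \in U$, the hypothesis on $U$ forces $\mathfrak p = (u-u_0,v-v_0)$. By \eqref{eq:change} and the Koszul resolution of $R/\mathfrak p$, we must show that every relation $(u-u_0)f_1 + (v-v_0)f_2 = 0$ in $F$ has the form $f_1 = (v-v_0)f$, $f_2 = -(u-u_0)f$. The relation shows that $f_1$ vanishes wherever $v = v_0$. Hence $f = f_1/(v-v_0)$ is smooth on $U$ and has the required property.
\end{proof}

We turn to the two lemmas of Section~\ref{sec:patches}. For $E = \emptyset$, the density statement in the first one is essentially contained in \cite{bleecker78}.

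\begin{proof}[Proof of Lemma~\ref{lem:generic}]
1. Let $\mathfrak m$ be the maximal ideal of $\R[[u,v]]$. If $I_p + \mathfrak m^{m+1}$ has codimension at most $m$, then two consecutive ideals among $I_p + \mathfrak m^j$, $0 \le j \le m+1$, coincide. Nakayama's lemma gives $\mathfrak m^m \subset I_p$, so $\mu(p) \le m$. The converse is clear. The bound on the codimension of $I_p + \mathfrak m^{m+1}$ is a lower bound on the rank of a matrix that depends continuously on the $m$-jet of $\n$. This is an open condition.

2. Near any point $p$, the surface is the graph of a function $f(s,t)$ over its tangent plane, and $I_p = (f_s,f_t)$. For $p \in E$, let $f_r$ be the Taylor polynomial of $f$ of degree $r$, and let $\chi$ be a cut-off function which equals one near the origin. Replace $f$ by
\begin{equation*}
f + \chi(s/\delta,t/\delta)\,\bigl(f_r + s^{r+1} + t^{r+1} - f\bigr).
\end{equation*}
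This preserves the $r$-jet at $p$ and is a change of size $O(\delta)$ in $C^r$. Now $I_p$ is generated by two polynomials whose homogeneous parts of highest degree are multiples of $s^r$ and $t^r$. The quotient is spanned by the monomials $s^it^j$ with $i,j < r$, whence $\mu(p) \le r^2$.

Next, let $\Sigma$ be the set of $4$-jets of immersions that are flat or have $\mu > 3$. The derivatives $f_{ij} = \partial_s^i\partial_t^jf(0)$, $2 \le i+j \le 4$, are part of a local coordinate system on the space of $4$-jets of immersions. Flatness means $f_{20} = f_{11} = f_{02} = 0$. The non-flat parabolic jets form a hypersurface. For such a jet, a rotation gives $f_{11} = f_{02} = 0 \neq f_{20}$. Solving $f_s = 0$ for $s$ and substituting into $f_t$, we see that $\mu > 3$ is equivalent to the two further independent equations
\begin{equation*}
f_{03} = 0, \qquad f_{20}f_{04} = 3f_{12}^2 .
\end{equation*}
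Thus $\Sigma$ is a union of two submanifolds of codimension three.

Embed $S$ into some $\R^n$ and let $W$ be the space of polynomial maps $\R^n \to \R^3$ of degree at most four. Choose a smooth function $\rho$ that is positive outside $E$ and vanishes to infinite order on $E$. The map which sends $(p,\mathbf y) \in (U\setminus E)\times W$ to the $4$-jet of $\x + \rho\,\mathbf y$ at $p$ is a submersion. The preimage of $\Sigma$ has dimension at most $\dim W - 1$, so its projection to $W$ has measure zero. For small $\mathbf y$ outside this projection, $\x + \rho\,\mathbf y$ is regular near $K$ and $3$-generic on $K\setminus E$. Its Taylor series at the points of $E$ are unchanged.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lift}]
The map $S^3\times S^2 \to S^2\times S^2$, $(\mathcal Q,\mathbf v) \mapsto (\mathcal Q\mathbf v\mathcal Q^*,\mathbf v)$, is a fiber bundle. The map $(\n_0,\n_0)$ lifts to $(1,\n_0)$, so the homotopic map $(\n,\n_0)$ has a continuous lift $(\mathcal Q,\n_0)$. It satisfies $\n\mathcal Q = \mathcal Q\n_0$. Choose a smooth $\B\colon U \to \H$ with $\Vert\B - \mathcal Q\Vert < 1$ and set
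\begin{equation*}
\A = \B - \n\B\n_0 .
\end{equation*}
From $\n^2 = \n_0^2 = -1$ we get $\n\A = \n\B + \B\n_0 = \A\n_0$, which is the required identity. Moreover, $\mathcal Q - \n\mathcal Q\n_0 = 2\mathcal Q$ implies $\Vert\A - 2\mathcal Q\Vert < 2$, so $\A$ has no zeros. Near a compact rectangle, $\B$ can be taken to be a polynomial, and this gives the analytic statement.
\end{proof}

It remains to construct the spline spaces. The idea is to glue adjacent triangles by the flow of a divergence-free vector field.

\begin{proof}[Proof of Lemma~\ref{lem:splines}]
\emph{The atlas.} Take an oriented simplicial surface of the same genus as $S$ and realize each face as an equilateral triangle with side length one. We define three kinds of charts. On an open face we use Cartesian coordinates. At a vertex of valence $n$, we map the star onto a regular $n$-gon by a map that is affine and preserves oriented area on each face, and we restrict this map to a small neighborhood of the vertex.

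For an edge, unfold the two adjacent faces into the $(u,v)$-plane so that the edge becomes $[0,1]\times\{0\}$. After composition with an area preserving affine map, the chart of the endpoint $(i,0)$, $i \in \{0,1\}$, is the identity for $v \le 0$. For $v \ge 0$ it is affine, preserves area and fixes the edge. It is therefore a shear $(u + a_iv,v)$. Choose a $C^{2k+2}$ spline function $a(u)$ of degree $2k+3$ which equals $a_0$ for $u \le 1/3$ and $a_1$ for $u \ge 2/3$. The vector field
\begin{equation*}
V = a(u)\,v\,\partial_u - \tfrac12\,a'(u)\,v^2\,\partial_v
\end{equation*}
is divergence-free, of class $C^{2k+1}$, and zero on $v = 0$. Its flow $\tau_t$, $0 \le t \le 1$, is defined near the edge. It preserves area and both sides of the edge, and it fixes the edge pointwise. Near the endpoint $(i,0)$ we have $\tau_1(u,v) = (u + a_iv,v)$. On a thin neighborhood of the open edge, we define the edge chart to be the identity for $v \le 0$ and $\tau_1$ for $v \ge 0$.

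The transition from an edge chart to an incident vertex chart is affine. All other overlaps lie in open faces. Hence all transition maps are of class $C^{2k+1}$ and preserve oriented area, and the forms $du\wedge dv$ define a global area form $\Omega$. The atlas admits a compatible smooth structure, and closed oriented surfaces are classified by their genus \cite[Chapters~2 and~9]{hirsch76}. We may thus identify our surface with $S$ by an orientation preserving $C^{2k+1}$ diffeomorphism.

\emph{Density.} By a partition of unity and mollification, it suffices to approximate functions $F\circ\psi$, where $\psi$ is a chart and $F$ is smooth with compact support in its image. For an edge chart, we may assume that this support lies in a small open disk around an interior point of the edge, contained in both the domain and the image of $\psi$. The function $F$ is a $C^{2k+2}$ limit of planar tensor product splines $F_\delta$ of bidegree $2k+3$, supported arbitrarily close to the support of $F$. Face and vertex charts are piecewise affine, so for them $F_\delta\circ\psi$ is a spline and we are done.

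Let $\psi$ be an edge chart. For any $C^{2k+2}$ function $G$ supported in the disk, define a function on $S$ in the unfolded coordinates by
\begin{equation*}
G^\sharp = G \quad\text{for } v \le 0, \qquad G^\sharp = \sum_{j=0}^k \frac{V^jG}{j!} \quad\text{for } v \ge 0 .
\end{equation*}
By induction, $V^jG$ is $v^j$ times a function of class $C^{2k+2-j}$ for $j \le k+1$. Taylor's formula along the flow gives
\begin{equation*}
G\circ\tau_1 - \sum_{j=0}^k \frac{V^jG}{j!} = \int_0^1 \frac{(1-t)^k}{k!}\,(V^{k+1}G)\circ\tau_t\,dt = O(|v|^{k+1}).
\end{equation*}
Thus $G\circ\psi - G^\sharp$ is supported in one closed face, and its derivatives up to order $k$ vanish along the edge. In particular, $G^\sharp \in C^k(S)$.

For $G = F$, cutting off near the edge shows that $F\circ\psi - F^\sharp$ is a $C^k$ limit of functions with compact support in the open face. These have already been treated. Moreover, $F^\sharp$ is the $C^k$ limit of the functions $F_\delta^\sharp$. They are splines, because $V$ has piecewise polynomial coefficients with straight break lines, and their degree is bounded in terms of $k$. Since any two subdivisions have a common refinement, this proves Item~1.

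\emph{The field $\N_0$.} By Hopf's theorem, maps $S \to S^2$ are classified up to homotopy by their degree, so we have to realize every integer $n$ as a degree. Inside one open face choose a disk, and inside this disk two open triangles $B_1$, $B_2$ with disjoint closures. There is a continuous function $w\colon S \to \C$ whose zeros lie in $B_1\cup B_2$ and whose winding numbers along $\partial B_1$ and $\partial B_2$ are $n$ and $-n$. Indeed, such a function on the disk has winding number zero along the boundary circle and so extends to $S$ without further zeros. These properties are stable under uniform approximation. By Item~1, we may therefore take $w$ to be a complex valued spline whose degree is bounded in terms of $k$.

Let $b_i$ be the $(k+1)$-st power of the product of the barycentric coordinates of $B_i$, extended by zero outside $B_i$. With $\R^3 = \C\times\R$ define the splines
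\begin{equation*}
\N_0 = \bigl(2b_1w,\ |w|^2 + b_2 - b_1^2\bigr), \qquad \sigma_0 = |w|^2 + b_2 + b_1^2 .
\end{equation*}
Then $\sigma_0 > 0$, and $b_1b_2 = 0$ implies $\Vert\N_0\Vert = \sigma_0$. Outside $B_1$, the map $\N_0/\sigma_0$ is constantly the north pole. On $B_1$ it is the inverse stereographic image of $w/b_1$. Its degree is thus $n$, up to a sign that does not depend on $n$. Enlarging $d_0$ completes the proof.
\end{proof}

\section{Conclusion and Future Work}
\label{sec:conclusion}

We have described the solution space of Problem~\ref{pr1} for every non-degenerate normal field, and we have shown that regular polynomial PN surfaces approximate all regular patches and, as splines, all closed orientable surfaces. Exact rational offsets and a polynomial area element are therefore compatible with parabolic curves, with any genus and with any order of smoothness. The singularities that appear in the dual construction can always be avoided at the price of a higher degree.

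This price is the main limitation of our results. Formula~\eqref{eq:Phi} is explicit, but it leads to degrees far above those used in practice, and we have not tried to optimize $d(r)$. Example~\ref{ex:fold} shows that a parabolic curve can be crossed with degree five. It would be valuable to know the least degree for which $G^1$ or $G^2$ PN splines are dense. For a fixed normal field, generators of the kernel of $L$ can be computed with Gröbner bases over the Weyl algebra \cite{chyzak05}, and this may give more economical schemes.

Further questions concern the interpolation of prescribed boundary curves, as needed for blending, and the interpolation of higher derivatives at flat points in Theorem~\ref{th:closed}. The analogous problem for hypersurfaces in $\R^n$, $n \ge 4$, also remains open. There, points at which the rank of the Gauss map drops by two can no longer be removed by a small perturbation, so our argument does not carry over directly.

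\end{document}
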